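# Subcritical Percolation and Anderson Localization on the Dirac Surface of a Class CI Topological Superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-dimensional Dirac fermions in a Gaussian random SU(2) vector potential are Anderson localized at finite energy when the dimensionless disorder strength $\lambda$ is large. This is the minimal surface theory of a class CI topological superconductor, for which numerical work had indicated spin quantum Hall criticality throughout the spectrum. In units of the inverse correlation length, the localized window extends from an arbitrary inverse power of $\lambda$ up to $\lambda^{1/4}$, apart from logarithms. No additional band or lattice regularization is needed. The result holds for every winding number if the disorder has a dominant SU(2) component.

---

A shoreline cannot simply stop. It separates land from water, so it must close on itself or run forever. The zero lines of a random magnetic field have the same property. They carry chiral "snake" states, and at zero mean field they form a critical network [1]. In this Letter, we show that the corresponding lines in a *nonabelian* vector potential do stop, and that this localizes surface states of a topological superconductor (TSC).

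The surface of a class CI TSC hosts Dirac fermions, and symmetry-preserving disorder enters as a nonabelian vector potential [2]. Ghorashi, Liao, and Foster studied this theory numerically [3]. They found finite-energy states with the multifractal statistics of the spin quantum Hall transition, which maps to critical percolation [4]. The critical band did not shrink with increasing disorder, and signs of localization appeared only in a high-energy tail attributed to the ultraviolet cutoff. Larger computations supported this *spectrum-wide quantum criticality* (SWQC) [5], which was also reported in class AIII [6].

Altland *et al.* later showed that bulk topology does not protect these finite-energy states, and demonstrated localization in a class AIII lattice model [7]. Niwazuki and Foster numerically localized a class CI lattice surface by coupling it to an extra band [8]. In their continuum models, however, stronger disorder restored criticality. A December 2026 review concludes that the Dirac equation predicts SWQC, and that a short-distance completion is needed to see the fragility of the surface [9].

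We prove that the unmodified continuum model localizes at strong disorder. This agrees with the conventional expectation that its finite-energy states belong to the orthogonal class [10], which SWQC had called into question. Related rigorous results concern spectral edges of magnetic Schrödinger and gapped Dirac operators [11] and, in a recent preprint, the square-lattice Anderson model [12]. They do not cover a massless Dirac operator with gauge disorder.

*Model*.—For winding number $2k$ we take $2k$ colors of Dirac fermions [5],

$$
h=\boldsymbol\sigma\cdot\Big[-i\nabla+g\sum_{j=1}^3\mathbf A^j(r)\,\tau^j+g'\sum_l\tilde{\mathbf A}^l(r)\,t^l\Big].\tag{1}
$$

Here $\tau^j$ are color Pauli matrices tensored with the $k\times k$ identity, and the $t^l$ are a Hermitian basis of generators of $\mathrm{Sp}(2k)$. All components of $\mathbf A^j$ and $\tilde{\mathbf A}^l$ are independent centered Gaussian fields with covariance $e^{-|r-r'|^2/2}$. The velocity and the correlation length $\xi$ are set to one. We work on the infinite plane, without a momentum cutoff.

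For $k=1$ and $g'=0$, Eq. (1) is the model of Ref. [3]. Its disorder is the infinite-volume limit of the random-phase ensemble used there, with $\lambda=2\pi g^2$. For $k>1$, any $g'>0$ mixes all colors. In physical units $g$ is the disorder amplitude times $\xi$. Large $g$ therefore includes smooth disorder whose amplitude is far below the bulk gap.

*Results*.—Let $B(x,R)$ be the disc of radius $R$ about $x$, and let $\|\psi\|_{x,R}$ be the $L^2$ norm on it.

**Theorem.** *Fix integers $k,N\ge1$. There are constants $\kappa,g_0,c>0$ with the following property. For $g\ge g_0$ and $g'\ge0$, put $\Lambda=(\ln g)^\kappa$ and*

$$
I=\big\{E:\ \max(g^{-N},\Lambda g')\le|E|\le\sqrt g/\Lambda\big\}.\tag{2}
$$

*(a) Almost surely, the spectrum of $h$ is the whole real line and is pure point in $I$. Every eigenfunction with eigenvalue in $I$ obeys*

$$
\|\psi\|_{x,1}\le C_\psi\,e^{-|x|\sqrt g/\Lambda},\qquad x\in\mathbb Z^2.\tag{3}
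$$

*(b) For $g'=0$, the number of states in $I$ per unit area is at least $c\,g/\Lambda^4$.*

Part (a) excludes spin quantum Hall criticality in $I$. Part (b) shows that these states are not a Lifshitz tail, since their number per correlation area diverges with $g$. We describe the mechanism here and give the full proof in the Supplemental Material.

Put $\partial=\partial_x-i\partial_y$, $\bar\partial=\partial_x+i\partial_y$, and $a^j=A^j_x+iA^j_y$. At $g'=0$ the Hamiltonian is

$$
h_0=\begin{bmatrix}0&D^\dagger\\ D&0\end{bmatrix},\qquad D=-i\bar\partial+g\,a\cdot\tau.\tag{4}
$$

The matrix $a\cdot\tau$ has eigenvalues $\pm\mu$, where $\mu^2=Q\equiv a\cdot a$. Dot products involve no complex conjugation. At large $g$, the two eigenvectors see abelian magnetic fields $\pm gb$, with $b=\operatorname{Im}\partial\mu$. The same quantity appears, as a Poisson bracket, in the semiclassical analysis of chiral twisted bilayer graphene [13]. Define

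$$
\omega=|\operatorname{Im}(\bar\mu\,\partial Q)|=2|Q||b|,\qquad Z=\{r:\omega(r)=0\}.\tag{5}
$$

The set $Z$ is the network of snake lines. Equivalently, it is the set on which $W=(\partial Q)^2\bar Q$ is real and nonnegative.

At a generic zero of $Q$, the matrix $a\cdot\tau$ has an exceptional point and $W$ is a local coordinate on the plane. The preimage of the ray $[0,\infty)$ is a single line that *ends* there. This is possible because $b$ changes sign when continued around the point. Such endpoints make the network subcritical.

**Proposition.** *For every $p$ there is a $C_p$ such that, for large $L$, the following holds with probability at least $1-L^{-p}$. No path on which $\omega\le L^{-C_p}$ joins $|r|\le2$ to $|r|\ge L/2$.*

A typical point is therefore enclosed by a strip free of snake lines. We show that wave functions with $E\in I$ decay across such a strip at a rate of nearly $\sqrt g$. The dilation covariance of the Dirac equation then shows that resonances between distant regions are rare. Multiscale analysis [14] converts these two estimates into localization.

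*Conclusion*.—SWQC is not a general property of the class CI Dirac theory. It fails in the original ensemble, with all statistical symmetries intact, once $\lambda$ is large. The argument does not apply to the abelian class AIII model, whose zero-field lines cannot end. It also leaves the protected point $E=0$ untouched.

We do not estimate $g_0$, and the theorem makes no claim about the range $g\le1$ simulated for $k=1$ in Ref. [3]. The criticality seen there must either give way to localization at stronger disorder or be a finite-size crossover. For $k>1$ we require $g'\ll\sqrt g$. Equal couplings for all generators, and the higher-order dispersions of Ref. [3], remain open.

---

# SUPPLEMENTAL MATERIAL

## I. Conventions and Gaussian estimates

Constants $c,C$ may depend on $k$, $N$, and auxiliary exponents, but never on $g,g',E$, or $L$. We assume $g'\le\sqrt g$, since otherwise $I$ is empty. The jet $j^nf$ is the vector of all derivatives of $f$ of orders $0$ through $n$. *Sites* are points of $\mathbb Z^2$, and a lattice path may step to any of eight neighbors. The potentials are smooth, so $h$ is essentially self-adjoint on $C_c^\infty$ [15].

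Each disorder component $A$ is white noise convolved with $q(r)=\sqrt{2/\pi}\,e^{-|r|^2}$. As in Ref. [16], we use a finite-range approximation at each scale. Cut $q$ off smoothly between radii $L/2$ and $L$, and mark the resulting fields and operators by a superscript $(L)$.

By Gaussian concentration [17], the supremum of $|j^nA|$ on a unit disc exceeds $R$ with probability at most $Ce^{-cR^2}$. The same bound holds for $e^{L^2/5}(A-A^{(L)})$. Thus, for fixed $n$ and large $L$, outside an event of probability $e^{-L}$ all the fields obey

$$
|j^nA|\le L,\qquad |j^n(A-A^{(L)})|\le e^{-2L}\quad\text{on }B(x,L^3).\tag{S1}
$$

For $L\ge(\ln g)^4$, this implies $|h-h^{(L)}|\le e^{-L}$ on that disc.

## II. The snake lines do not percolate

Nothing in this section depends on $g$. The argument combines local modification, in the spirit of Burton and Keane, with the mass-transport principle [18].

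### A. Regularity

The set $Z=Z(a)$ is the projection to the plane of the zero set of

$$
\Phi_a(r,\mu)=\big(\mu^2-Q(r),\ \operatorname{Im}[\bar\mu\,\partial Q(r)]\big),\qquad \Phi_a:\mathbb R^2\times\mathbb C\to\mathbb R^3.
$$

Both $\Phi$ and its differential $d\Phi$ are real polynomials in $\mu$ and $j^2a(r)\in\mathbb R^{36}$. Let $\mathcal S$ be the set of jets for which some $\mu$ gives $\Phi=0$ and $\operatorname{rank}d\Phi<3$. It is closed and semialgebraic. Explicitly, it consists of two cases:

- $Q\ne0$, $b=0$, and $\nabla b=0$.
- $Q=0$ and $\partial Q\,\det dQ=0$, where $Q$ is viewed as a map of $\mathbb R^2$.

Each case has codimension at least three among jets of $Q$. To transfer this to $a$, note that wherever $a\neq0$ there is a constant vector $n_*$ with $n_*\cdot n_*=0$ and $a\cdot n_*\ne0$. Then

$$
a\to a+\frac{f\,n_*}{2\,a\cdot n_*}\quad\text{gives}\quad Q\to Q+f.\tag{S2}
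$$

Hence $j^2a\mapsto j^2Q$ is a submersion away from $a=0$, which has codimension six. So $\mathcal S$ has codimension at least three.

Call $a$ *regular* if its jets avoid $\mathcal S$. Then $Z(a)$ is a closed one-dimensional submanifold of the plane, with boundary $\{Q=0\}$. Indeed, $\nabla b\ne0$ at its other points, and $dW=(\partial Q)^2d\bar Q$ is invertible at zeros of $Q$. In particular, each component has at most two endpoints.

We measure regularity near a site $z$ by

$$
\rho_z(a)=\min_{|r-z|\le3}\min\Big\{\operatorname{dist}(j^2a(r),\mathcal S),\ \frac1{2+|j^3a(r)|}\Big\}.
$$

Adding $w$ to $a$ changes $\rho_z$ by at most the supremum of $|j^3w|$ on $B(z,3)$.

**Lemma 1.** *(i) $\mathbb P(\rho_z\le t)\le Ct^{1/2}$. In particular, $a$ is almost surely regular.*

*(ii) There is an exponent $m$ with the following property, for any regular smooth $a$ and $0<\theta\le1$. Suppose that $|\Phi_a|\le\frac\theta2\rho_z^m$ along a path $(r,\mu)$, where $z$ is a site nearest to $r$. Then a path in $Z(a)$ follows $r$ within distance $\theta$.*

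*Proof.* (i) Let $t$ be small and $R=\ln(1/t)$. Outside probability $Ct$, we have $|j^3a|\le R$ on $B(z,3)$. If also $\rho_z\le t$, the jet at some point of a $t$-net lies within $CRt$ of $\mathcal S$.

In a ball of radius $R$ in $\mathbb R^{36}$, the $\epsilon$-neighborhood of a fixed real algebraic set of codimension at least three has volume at most $C\epsilon^3R^{33}$ for $\epsilon\le R$ [19]. Apply this to the Zariski closure of $\mathcal S$. The jet at a point has a bounded density, because the spectral density of the field is positive. Summing over the $Ct^{-2}$ net points gives $CtR^{36}\le Ct^{1/2}$.

(ii) Let $s_3$ be the third singular value of $d\Phi$. Let $G(t)$ be the infimum of $|\Phi|+s_3$ over all $\mu$ and all jets of norm at most $1/t$ and distance at least $t$ from $\mathcal S$. It is positive by compactness, monotone, and semialgebraic. Semialgebraic functions of one variable grow at most polynomially [20]. Thus $G(t)\ge t^m$ for some $m$ and all $t\le1/2$.

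Move each point of the path with velocity $-(d\Phi)^+\Phi$, where $+$ denotes the minimal right inverse. Then $\Phi$ decays as $e^{-t}$ in the flow time $t$. While the displacement is at most one, $s_3\ge\rho_z^m/2$ and the speed is at most $\theta e^{-t}$. The path therefore converges uniformly to a path in $\Phi_a^{-1}(0)$, having moved by at most $\theta$. ∎

Along any planar path, $Q$ has a continuous square root $\mu$. This lifts the path to one on which $|\Phi_a|=\omega$.

### B. Stable sites

Fix a large $p$. Put $s=2p+10$ and

$$
X_y=\inf_z\,(1+|z-y|)^s\rho_z .
$$

Call the site $y$ *stable* if $X_y>\delta$.

**Lemma 2.** *There is a $\delta>0$ for which the probability that a lattice path of unstable sites runs from the origin to distance $L$ is at most $CL^{-p}$.*

*Proof.* We use a standard renormalization with sprinkling. Lemma 1(i) gives $\mathbb P(X_y\le\delta)\le C\delta^{1/2}$.

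Define $X_y^{(L)}$ using $a^{(L)}$ and only the sites with $|z-y|\le L$. It depends on the noise within distance $2L+3$ of $y$. We have $X_y\le1/2$, while all omitted terms exceed one outside probability $CL^{2-s/2}$. With Eq. (S1), this gives $|X_y-X_y^{(L)}|\le e^{-L}$ outside probability $CL^{2-s/2}$.

Let $\pi(L,\delta)$ be the probability that sites with $X\le\delta$ cross the annulus of radii $L$ and $2L$. A crossing at scale $100L$ contains crossings of two scale-$L$ annuli whose centers are at least $70L$ apart. These centers can be chosen from a list of bounded size. Replacing $X$ by $X^{(L)}$ makes the two crossings independent, so

$$
\pi(100L,\delta)\le C\,\pi(L,\delta+2e^{-L})^2+CL^{-p-1}.
$$

Take $\ell_n=100^n\ell_0$, $\delta_0=4e^{-\ell_0}$, and $\delta_{n+1}=\delta_n-2e^{-\ell_n}$. Initially $\pi(\ell_0,\delta_0)\le C\ell_0^2\delta_0^{1/2}$. For large $\ell_0$, induction gives $\pi(\ell_n,\delta_n)\le\ell_n^{-p}$. All $\delta_n$ exceed $\delta=e^{-\ell_0}$, which proves the lemma. ∎

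### C. Cutting a line

**Lemma 3.** *Given $\delta>0$, there are $\theta\in(0,1)$, discs $B_1,\dots,B_M\subset B(0,3)$ of radii above $2\theta$, and functions $\phi_i\in C_c^\infty(B_i;\mathbb C^3)$ with the following property. Suppose that $\rho_0(a)\ge\delta$, and that a component $\Gamma$ of $Z(a)$ meets $B(0,1)$ and leaves $B(0,3)$. Then there is an $i$ such that:*

*(i) $\Gamma$ meets the disc concentric with $B_i$ of half its radius.*

*(ii) Whenever $|j^2(a'-a)|\le\theta$ on $B(0,3)$, the set $Z(a')\cap\bar B_i$ is a single arc, meeting $\partial B_i$ transversally at its two ends and nowhere else. A diameter of $B_i$ separating these ends is disjoint from $Z(a'+\phi_i)$.*

*In particular, there are at most $M$ such components.*

*Proof.* The fields with $\rho_0\ge\delta$ have compact closure in $C^2(\bar B(0,3))$, and all members of the closure are regular. Fix a member $a$. The zeros of $Q$ are isolated, so some circle about the origin, of radius between one and two, avoids them.

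Let $r_0\in Z(a)$ lie on this circle, and choose a local branch of $\mu$. Use Cartesian coordinates $(x',y')$ centered at $r_0$, with $y'$ along $\nabla b(r_0)$. In a disc $B$ of small radius $R$ about $r_0$, the set $Z$ is a single arc transversal to $\partial B$. The diameter $x'=0$ separates its ends, and on that diameter $b$ has the sign of $y'$.

Choose a smooth $\vartheta(y')$ equal to $0$ for $y'\ge R/3$ and to $\pi$ for $y'\le-R/3$. Set

$$
\tilde\mu=e^{i\vartheta(y')}\mu+i\,t(y')\,\frac{x'}{\partial x'} .
$$

Here $\partial x'$ is a constant of modulus one. The smooth function $t\ge0$ is supported in $|y'|\le2R/3$ and is large on $|y'|\le R/3$. On the entire diameter,

$$
\tilde\mu\ne0,\qquad \operatorname{Im}\partial\tilde\mu=\operatorname{Im}\partial(e^{i\vartheta}\mu)+t>0.
$$

Moreover, $\tilde\mu^2=Q$ for $|y'|\ge2R/3$. This step uses the nonabelian structure, because $\mu$ and $-\mu$ give the same $Q$.

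Apply Eq. (S2) with $f=\chi(x')(\tilde\mu^2-Q)$, where $\chi=1$ near zero and $\chi=0$ for $|x'|\ge R/3$. This gives a $\phi$, compactly supported in $B$, for which $Z(a+\phi)$ misses the diameter. That property is open in $C^1$, so we may take $\phi$ smooth.

Finitely many half-radius discs cover the intersection of $Z(a)$ with the circle. This covering, the single-arc property, and the avoidance of the diameters all persist in a $C^2$ neighborhood of $a$. Cover the compact set by finitely many such neighborhoods, and choose $\theta$ small compared with the Lebesgue number and the radii. Since $\Gamma$ must meet the circle, (i) and (ii) follow. By the single-arc property, distinct components have distinct indices $i$. ∎

### D. Proof of the Proposition

Let $P_{\rm end}(L)$ be the probability that some component of $Z$ has an endpoint in $B(0,3)$ and leaves $B(0,L)$. Let $P_{\rm line}(L)$ be the probability that the origin is stable and some component meets $B(0,1)$ and leaves $B(0,L)$. We bound each in terms of the other.

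*Long lines can be cut.* For every $\epsilon>0$ and $L\ge3$, we claim that

$$
P_{\rm line}(L+1)\le C\,P_{\rm end}(L)^{1-\epsilon}.\tag{S3}
$$

The field $a$ is analytic, so its law does not tolerate compactly supported shifts. However, functions with Fourier transform in $C_c^\infty$ are dense in Schwartz space. Choose such functions $\phi_i'=\phi_i+w_i$ with

$$
|j^3w_i(r)|\le\epsilon'(1+|r|)^{-s(m+2)}.
$$

Each $\phi_i'$ is the convolution of $q$ with an $L^2$ function. By the Cameron–Martin theorem [17], the law of $a+\phi_i'$ has a density with all moments finite relative to that of $a$. In particular, $a+\phi_i'$ is almost surely regular.

Suppose the event defining $P_{\rm line}(L+1)$ occurs, with component $\Gamma$. Take $i$ from Lemma 3 and put $a'=a+w_i$. Stability gives $\rho_z(a)>\delta(1+|z|)^{-s}$. For small $\epsilon'$, it follows that $\rho_z(a')\ge\rho_z(a)/2$ and that, on the lift of $\Gamma$,

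$$
|\Phi_{a'}|\le C\rho_z(a)^{-2}|j^1w_i|\le\tfrac\theta2\rho_z(a')^m.
$$

Lemma 1(ii) yields a path in $Z(a')$ that starts in $B_i$ and leaves $B(0,L)$.

Now add $\phi_i$. The part of this path after its last visit to $\bar B_i$ is unchanged. Its continuation into $B_i$ cannot leave again, because the only other exit lies across the diameter of Lemma 3(ii). By regularity, it has an endpoint in $B_i$. Thus $a+\phi_i'$ belongs to the event defining $P_{\rm end}(L)$. Hölder's inequality and a sum over $i$ prove Eq. (S3).

*Long lines have few endpoints.* Send unit mass from a site $y$ to a stable site $z\in B(y,L+1)$ whenever $B(z,1)$ meets a component that has an endpoint in $B(y,3)$ and leaves $B(y,3L)$.

The sites nearest to such a component contain a lattice path that crosses at least $c\sqrt L$ disjoint rings of width $2\sqrt L$ inside $B(y,L)$. By Lemma 2, outside probability $CL^{2-p/2}$ every such crossing contains a stable site. Then $y$ sends mass at least $c\sqrt L$.

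A site receives mass with probability at most $P_{\rm line}(L+1)$. It receives at most $98M$, since there are at most $M$ relevant components, two endpoints per component, and $49$ senders per endpoint. By stationarity, the mean masses sent and received agree. Together with Eq. (S3), this gives

$$
P_{\rm end}(3L)\le CL^{-1/2}P_{\rm end}(L)^{1-\epsilon}+CL^{2-p/2}.\tag{S4}
$$

A decay exponent $\alpha$ for $P_{\rm end}$ thus improves to $\min\{\frac12+(1-\epsilon)\alpha,\ \frac p2-2\}$. Starting from $\alpha=0$, finitely many iterations reach any exponent below $\min\{1/(2\epsilon),\,p/2-2\}$. Since $p$ and $\epsilon$ are arbitrary, $P_{\rm end}$ decays faster than every power. So does $P_{\rm line}$, by Eq. (S3).

By Lemma 2, the probability that $Z$ joins $B(0,3)$ to distance $L$ is at most $CL^{-p}+CL^2P_{\rm line}(L/3)$. This too decays faster than every power.

Finally, outside probability $CL^{-p-1}$, we have $\rho_z\ge t\equiv L^{-2p-6}$ for all $|z|\le L$. Lemma 1(ii) then moves any path in $\bar B(0,L/2)$ with $\omega\le t^m/4$ onto $Z$, by a distance at most $1/2$. The Proposition follows. ∎

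## III. Decay away from the snake lines

The next estimate is of Combes–Thomas type [21]. Its decay rate does not deteriorate at small $|E|$.

**Lemma 4.** *There is a $C_1$, depending only on $N$, with the following property. Let $T\ge2$, and suppose that $\omega\ge1/T$ and $|j^{N+2}a|\le T$ on an open set $U$. Let $F$ be real and Lipschitz, and suppose that*

$$
g\ge T^{C_1},\qquad g^{-N}\le|E|\le\sqrt g\,T^{-C_1},\qquad|\nabla F|\le\sqrt g\,T^{-C_1}.
$$

*Then every $\psi\in H^1$ with compact support in $U$ obeys*

$$
|E|\,\|e^F\psi\|\le T^{C_1}\|e^F(h_0-E)\psi\|.\tag{S5}
$$

*Proof.* In this proof, $\lesssim$ and $O(\cdot)$ hide fixed powers of $T$, and $C_1$ is chosen large compared with those powers. On $U$, take the branch of $\mu$ for which $b>0$. It is smooth, and $|\mu|,b\gtrsim1$.

*An almost conserved projector.* We use the iteration familiar from adiabatic theory [22]. For a vector field $n$ with $n\cdot n=1$, the matrix $\Pi=(1+n\cdot\tau)/2$ is a projector, in general not Hermitian. It satisfies

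$$
[D,\Pi]=-\tfrac i2\,\mathcal R\cdot\tau,\qquad \mathcal R=\bar\partial n-2g\,a\times n.
$$

Start from $n_0=a/\mu$, with projector $\Pi_0$ and $\mathcal R=O(1)$.

Suppose that $n=n_0+O(g^{-1})$ and $\mathcal R=O(g^{-l})$. Since $n\cdot\mathcal R=0$, we have $n_0\cdot\mathcal R=O(g^{-l-1})$. Adding $\delta n=-n_0\times\mathcal R/(2g\mu)$ changes the residual to

$$
(n_0\cdot\mathcal R)\,n_0+\bar\partial\,\delta n=O(g^{-l-1}).
$$

Restoring $n\cdot n=1$ multiplies $n$ by $1+O(g^{-l-1})$ and preserves this bound. The same estimates hold for derivatives, with one derivative lost per step. After $N+1$ steps,

$$
\Pi^2=\Pi,\qquad\Pi=\Pi_0+O(g^{-1}),\qquad K\equiv[D,\Pi]=O(g^{-N-1}).
$$

Put $\Pi'=1-\Pi^\dagger$, so that $[D^\dagger,\Pi']=K^\dagger$.

*Coercivity.* For $d_\pm=-i\bar\partial\pm g\mu$ and compactly supported $w$, integration by parts gives

$$
\|d_\pm w\|^2-\|d_\pm^\dagger w\|^2=\pm2g\int b\,|w|^2.\tag{S6}
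$$

If $\Pi w=w$, then $Dw=d_+w+O(1)w$. If $\Pi'w=w$, then $D^\dagger w=d_-^\dagger w+O(1)w$. With $\zeta=i\bar\partial F$, we obtain in these two cases, respectively,

$$
\|(D+\zeta)w\|\gtrsim\sqrt g\,\|w\|,\qquad\|(D^\dagger-\bar\zeta)w\|\gtrsim\sqrt g\,\|w\|.\tag{S7}
$$

*The weighted equation.* Write $\Psi=e^F\psi=(u,v)$ and $f=e^F(h_0-E)\psi=(f_1,f_2)$. Then

$$
(D+\zeta)u=Ev+f_2,\qquad(D^\dagger-\bar\zeta)v=Eu+f_1.
$$

Applying the projectors gives

$$
\begin{aligned}
(D+\zeta)\Pi u&=E\,\Pi v+\Pi f_2+Ku,\\
(D^\dagger-\bar\zeta)\Pi'v&=E\,\Pi'u+\Pi'f_1+K^\dagger v.
\end{aligned}\tag{S8}
$$

Let $\varepsilon=\|f\|+g^{-N-1}\|\Psi\|$. By Eq. (S7),

$$
\|\Pi u\|+\|\Pi'v\|\lesssim g^{-1/2}\big(|E|\,\|\Psi\|+\varepsilon\big).\tag{S9}
$$

Pair the first line of Eq. (S8) with $v$ and the second with $u$, and integrate by parts:

$$
\begin{aligned}
E\|v\|^2&=E\langle\Pi'v,v\rangle+\langle Eu+f_1+2\bar\zeta v,\Pi u\rangle-\langle v,\Pi f_2+Ku\rangle,\\
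E\|u\|^2&=E\langle\Pi u,u\rangle+\langle Ev+f_2-2\zeta u,\Pi'v\rangle-\langle u,\Pi'f_1+K^\dagger v\rangle.
\end{aligned}
$$

Adding these and using Eq. (S9), we find

$$
|E|\,\|\Psi\|\lesssim\frac{|E|+\sup|\zeta|}{\sqrt g}\,|E|\,\|\Psi\|+\varepsilon.
$$

The fraction is at most $2T^{-C_1}$, and $g^{-N-1}\le|E|T^{-C_1}$. For large $C_1$, both terms containing $\Psi$ on the right can be absorbed. This proves Eq. (S5). ∎

## IV. Wegner estimate from dilations

Define

$$
\Delta_x(E)=\inf\big\{\|(h^{(L)}-E)\psi\|:\ \psi\in H_0^1(B(x,L)),\ \|\psi\|=1\big\}.
$$

This is 1-Lipschitz in $E$ and in the potential. Call $x$ *resonant* at scale $L$ and energy $E$ if $\Delta_x(E)\le\eta\equiv e^{-\sqrt L}$.

**Lemma 5.** *Let $g$ be large, $L\ge(\ln g)^4$, and $|x-y|>4L$. The probability that $x$ and $y$ are resonant at a common $E\in I$ is at most $\eta^{1/4}$.*

*Proof.* Embed $B(0,L)$ in a torus of side $4L$, and set the potential to zero outside the disc. If $\Delta_0(E)\le t$, the torus operator has an eigenvalue within $t$ of $E$. For a potential of norm $V$, comparison with the free operator shows that at most $CL^2(\sqrt g+V)^2$ eigenvalues lie in $[-3\sqrt g,3\sqrt g]$. Since $\mathbb EV^2\le Cg^2L^2$, for $t\le1$ we get

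$$
\int_{|E|\le2\sqrt g}\mathbb P(\Delta_0(E)\le t)\,dE\le Ctg^2L^4.\tag{S10}
$$

The same bound holds for the corresponding probability $P(E,t)$ defined with the untruncated $h$.

To obtain a bound at fixed energy, replace every disorder component by $A_\alpha(r)=\alpha A(\alpha r)$, where $1\le\alpha\le1+\sqrt\eta$. Dilation maps a trial state with energy $E$ and error $t$ to one with energy $\alpha E$ and error $\alpha t$. Its support remains in $B(0,L)$.

The field $A_\alpha$ is white noise convolved with $\alpha^2q(\alpha r)$. Periodize this kernel on the torus, retain the noise in the central square, and discard momenta $|\mathbf p|>L$. The resulting error on $B(0,L)$, and each of its derivatives, has variance at most $Ce^{-cL^2}$. The error is therefore uniformly below $e^{-2L}$ outside probability $e^{-L}$.

There remain $O(L^4)$ independent Gaussian coefficients, with variances proportional to $e^{-|\mathbf p|^2/2\alpha^2}$. Each variance differs from its value at $\alpha=1$ by a factor $1+O(\sqrt\eta L^2)$. The two joint laws thus differ by at most $C\sqrt\eta L^6$ in total variation. It follows that

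$$
P(E,3\eta)\le P(\alpha E,5\eta)+C\sqrt\eta\,L^6.
$$

Average over $\alpha$ and use Eqs. (S10) and (S1). For $g^{-N}/2\le|E|\le\sqrt g$, this gives

$$
\mathbb P(\Delta_0(E)\le2\eta)\le Cg^{N+2}L^6\sqrt\eta.\tag{S11}
$$

If $x$ and $y$ are both resonant at $E$, then $\Delta_x,\Delta_y\le2\eta$ on $[E-\eta,E+\eta]$. The two functions are independent. The probability in question is therefore at most

$$
\frac1{2\eta}\int_{g^{-N}/2\le|E|\le\sqrt g}\mathbb P(\Delta_0(E)\le2\eta)^2\,dE\le Cg^{N+4}L^{10}\sqrt\eta.
$$

Since $g\le e^{L^{1/4}}$, this is below $\eta^{1/4}$. ∎

## V. Multiscale analysis

We follow the scheme of von Dreifus and Klein [14], in a form that needs no boundary conditions. Let $L_0=(\ln g)^4$ and $L_{n+1}=L_n^{3/2}$. An *$n$-solution* at energy $E$ is an $H^1$ function satisfying

$$
|(h^{(L_n)}-E)\psi|\le4e^{-L_n}|\psi|
$$

almost everywhere. A site $x$ is *$n$-good* at $E$ if every $n$-solution on $B(x,L_n)$ obeys

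$$
\|\psi\|_{x,1}\le e^{-\gamma_nL_n}\|\psi\|_{x,L_n}.
$$

Otherwise it is *$n$-bad*. This property depends only on the noise in $B(x,2L_n)$. For rates $\gamma_n$ chosen below, we prove that

$$
\mathbb P(x\text{ and }y\text{ are }n\text{-bad at a common }E\in I)\le L_n^{-30}\tag{S12}
$$

whenever $|x-y|>4L_n$.

We use nonresonance as follows. Suppose $x$ is not resonant at scale $L_n$, and let $\chi$ be a Lipschitz cutoff supported in $B(x,L_n)$. Inserting $\chi\psi$ in the definition of $\Delta_x$ shows that every $n$-solution obeys

$$
\|\chi\psi\|\le2e^{\sqrt{L_n}}\,\big\||\nabla\chi|\,\psi\big\|.\tag{S13}
$$

### A. Initial scale

Let $L=L_0$. Suppose that Eq. (S1) and the conclusion of the Proposition, with $p=31$, hold around $x$. Let $\Omega$ be the component containing $x$ of $B(x,2)\cup\{\omega<L^{-C_{31}}\}$. Then $\Omega\subset B(x,L/2)$, and $\omega\ge L^{-C_{31}}$ on $\partial\Omega$.

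Let $d(r)$ be the signed distance to $\partial\Omega$, negative inside. The function $\omega^2=(|W|-\operatorname{Re}W)/2$ has Lipschitz constant at most $CL^6$. Hence Lemma 4 applies on $U=\{|d|<3/T\}$, with $T$ a fixed power of $L$. For large $\kappa$, every $E\in I$ satisfies its hypotheses, and every $0$-solution obeys

$$
|(h_0-E)\psi|\le(5e^{-L}+Cg'L)|\psi|\le\tfrac12|E|T^{-C_1}|\psi|.
$$

Put $J=\sqrt g\,T^{-C_1-1}$ and $F=J\max(1-T|d|,0)$. Let $\chi_1$ decrease linearly from one at $|d|=1/T$ to zero at $|d|=2/T$. Apply Eq. (S5) to $\chi_1\psi$. Since $F=0$ wherever $\nabla\chi_1\ne0$,

$$
\|\psi\|_{L^2(|d|\le1/(2T))}\le2g^NT^{C_1+1}e^{-J/2}\|\psi\|_{x,L}.
$$

If $x$ is not resonant, use Eq. (S13) with a cutoff that falls from one to zero across this strip. For large $g$, it gives

$$
\|\psi\|_{x,1}\le4g^NT^{C_1+2}e^{\sqrt L-J/2}\|\psi\|_{x,L}\le e^{-J/4}\|\psi\|_{x,L}.
$$

Thus $x$ is $0$-good with $\gamma_0=J/(4L_0)$. After enlarging $\kappa$, we have $\gamma_0\ge8\sqrt g/\Lambda$. By Lemma 5, the probability in Eq. (S12) is at most $2L^{-31}+2e^{-L}+e^{-\sqrt L/4}\le L^{-30}$.

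### B. Induction

Write $L=L_n$ and $L'=L_{n+1}$, and assume $\gamma_n\ge1$. For $|x-y|>4L'$, exclude the following events:

1. Equation (S1) fails at scale $L$ or $L'$, around $x$ or $y$.
2. Both $x$ and $y$ are resonant at scale $L'$, at a common $E\in I$.
3. Either $B(x,L')$ or $B(y,L')$ contains four sites, at mutual distances above $4L$, that are $n$-bad at a common $E\in I$.

By independence and Eq. (S12), the third event has probability at most $CL'^8L^{-60}=CL^{-48}$. The total excluded probability is below $L^{-45}=L'^{-30}$.

Fix $E\in I$. One of the two sites, say $x$, is not resonant. The $n$-bad sites in $B(x,L')$ lie within distance $4L$ of at most three points. Let $\psi$ be an $(n+1)$-solution on $B(x,L')$. By Eq. (S1), it is also an $n$-solution. At an $n$-good site $z$ with $|z-x|\le L'-L-2$,

$$
\|\psi\|_{z,1}\le\Theta\max_{|z'-z|\le L+1}\|\psi\|_{z',1},\qquad\Theta=CLe^{-\gamma_nL}.\tag{S14}
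$$

Let $S(R)=\max_{|z-x|\le R}\|\psi\|_{z,1}$. Suppose that $R\le L'-L-2$ and that the shell $R-4L\le|z-x|\le R$ contains no bad site. We claim that

$$
S(R)\le\Theta\,S(R+L+1).\tag{S15}
$$

For sites in the shell, this follows from Eq. (S14). For sites further inside, use Eq. (S13) at scale $L'$, with a cutoff that varies between radii $R-2L$ and $R-2L+1$. Equation (S14) can be applied twice at each site needed to cover this ring. The resulting bound is

$$
CL'e^{L^{3/4}}\Theta^2S(R+L+1)\le\Theta\,S(R+L+1),
$$

which proves the claim.

Now take $R=0,L+1,2(L+1),\dots$. At most $39$ of these shells contain a bad site, and for those we use the monotonicity of $S$. Therefore

$$
\|\psi\|_{x,1}\le\Theta^{L'/(L+1)-41}\|\psi\|_{x,L'}.
$$

So $x$ is $(n+1)$-good with $\gamma_{n+1}=\gamma_n(1-CL_n^{-1/2})$. For large $g$, every $\gamma_n$ exceeds $\gamma_0/2\ge1$. This proves Eq. (S12) for all $n$.

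### C. Pure point spectrum

Let $\langle r\rangle=(1+|r|^2)^{1/2}$. Almost surely, the potential and its gradient are $O(\langle r\rangle)$. By ellipticity, $\langle r\rangle^{-2}1_I(h)$ maps $L^2$ boundedly into $H^2$, so $\langle r\rangle^{-4}1_I(h)$ is Hilbert–Schmidt. The generalized eigenfunction expansion [23] then gives, for spectrally almost every $E\in I$, a nonzero solution of $h\psi=E\psi$ with $\langle r\rangle^{-4}\psi\in L^2$. Such solutions are smooth.

By Eq. (S12) and the Borel–Cantelli lemma, the following holds almost surely for every site $x$ and all large $n$. Equation (S1) holds at scale $L_n$. For every $E\in I$, either $x$ is $n$-good, or all sites with $4L_n<|y-x|\le L_n^2$ are $n$-good.

Given such a solution $\psi$, choose $x$ with $\|\psi\|_{x,1}>0$. Since $\psi$ grows at most polynomially, $x$ is $n$-good for only finitely many $n$. The second alternative therefore holds for all large $n$.

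For large $R=|y-x|$, choose $n$ with $10L_n\le R<10L_{n+1}$. Starting from $y$, Eq. (S14) can be iterated at least $R/(3L_n)$ times while staying between distances $R/2$ and $3R/2$ from $x$. This gives $\|\psi\|_{y,1}\le e^{-\gamma_0R/8}$ for large $R$. Hence $\psi\in L^2$, the spectrum in $I$ is pure point, and Eq. (3) holds.

The zero function lies in the support of the Gaussian law on every disc. By ergodicity, there are almost surely arbitrarily large discs on which the potential is arbitrarily small. Truncated plane waves on these discs show that the spectrum is $\mathbb R$. This completes part (a). ∎

## VI. Number of localized states

Let $g'=0$. It suffices to treat $k=1$. The number of states in $I$ per unit area is the mean trace of $1_I(h)$ over a unit cell. Put $\beta=c_1/\Lambda^2$, with $c_1$ small, and $\ell=(g\beta)^{-1/2}$. Then $\ell\ll\beta$ for large $g$.

Call a point $r_0$ *suitable* if the following conditions hold:

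- $a(r_0)$ lies in a small fixed neighborhood of $(0,0,1)$.
- $\beta\le b(r_0)\le2\beta$ for the branch $\mu\approx1$.
- $|j^2a|\le C$ on $B(r_0,1)$.

The first two conditions, together with a fixed bound on $j^1a(r_0)$, have probability at least $c\beta$. Conditioned on such a jet, the third has probability at least $1/2$ for large $C$, by Gaussian regression. At a suitable point, we have $\beta/2\le b\le3\beta$ and $|\Pi_0-\Pi_0^\dagger|\le1/10$ on $B(r_0,c\beta)$.

The radial gauge supplies a real $\varphi$ with $|\mu-\bar\partial\varphi|\le C\beta\ell$ on $B(r_0,\ell)$. For a fixed bump function $\chi$ on the unit disc, take the normalized state

$$
u\propto\chi\Big(\frac{r-r_0}\ell\Big)\,e^{-ig\varphi}\,\Pi_0\begin{bmatrix}1\\0\end{bmatrix}.
$$

It satisfies $\|Du\|\le C(\ell^{-1}+g\beta\ell+1)\le\sqrt g/(2\Lambda)$. Thus $(u,0)$ has spectral weight at most $1/4$ at $|E|>\sqrt g/\Lambda$.

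Next let $w=1_{[0,1]}(D^\dagger D)u$, so that $\|Dw\|\le\|w\|$. Let $\chi_1$ be a cutoff on $B(r_0,c\beta)$ that equals one on the support of $u$ and has gradient at most $C/\beta$. Equation (S6) gives

$$
\sqrt{g\beta}\,\|\Pi_0\chi_1w\|\le\|D\Pi_0\chi_1w\|\le C\beta^{-1}\|w\|.
$$

For large $g$, it follows that $\|w\|^2=\langle u,\Pi_0^\dagger\chi_1w\rangle\le\|w\|/5$. The weight at $|E|\le1$ is therefore at most $1/25$.

At least half the weight of $(u,0)$ thus lies in $I$. The states attached to suitable points of a grid of spacing $2\ell$ have disjoint supports. Their contributions to the trace give a density of at least $c\beta/\ell^2=cg\beta^2$. This proves part (b). ∎
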